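\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Maximal-intersections and supersolubility]{A short proof of Lucchini's theorem\\ on join graphs and supersolubility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the classification of the finite simple groups, Lucchini showed that a finite group is supersoluble whenever its join graph, or just its lattice of intersections of maximal subgroups, is isomorphic to that of a finite nilpotent group. We give a short elementary proof, independent of the classification.
\end{abstract}
\maketitle

All groups in this note are finite. The join graph $\Delta(G)$ of a group $G$, which goes back to Ahmadi and Taeri \cite{AT}, has one vertex for each proper subgroup, and its edges are the pairs of subgroups that together generate $G$. Following \cite{Lu}, we call a subgroup a \emph{maximal-intersection} if it is the intersection of some family of maximal subgroups, the empty family giving $G$ itself. Ordered by inclusion, these subgroups form a lattice $\mathcal M(G)$, whose meet is intersection. This lattice can be recovered from $\Delta(G)$. Our purpose is to give a new proof of the following two results of Lucchini \cite{Lu}.

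\begin{thm}\label{main}
If $G$ and $X$ are finite groups, $X$ is nilpotent and the lattices $\mathcal M(G)$ and $\mathcal M(X)$ are isomorphic, then $G$ is supersoluble.
\end{thm}

\begin{cor}\label{maincor}
A finite group whose join graph is isomorphic to that of a finite nilpotent group is supersoluble.
\end{cor}

The proof in \cite{Lu} has two stages. To show that $G$ is soluble, one reduces to an almost simple group by constructing maximal subgroups from a wreath product. Bounds on base sizes, which rest on the classification of the finite simple groups, then show that the M\"obius number $\mu_G(1)$ has at most two prime divisors. A divisibility theorem for $\mu_G(1)$ and Burnside's $p^aq^b$-theorem now give a contradiction. The second stage passes from soluble to supersoluble by means of Gasch\"utz's count of complements and a theorem of Wolf on supersoluble linear groups. Solubility was later obtained under a weaker hypothesis in \cite[Theorem 19]{Lu2}, again through the classification.

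We keep Lucchini's idea of comparing the M\"obius numbers of $G$ and $X$ and exploiting their divisibility properties. What we need is that $|G'|$ divides $\mu_G(1)$. This is known, being a consequence of results of Kratzer and Th\'evenaz \cite{KT} and of Hawkes, Isaacs and \"Ozaydin \cite[Theorem 4.5]{HIO}, and we prove it directly in a few lines. The new step is Lemma \ref{oneprime}: if $G$ is primitive, then its action by conjugation on its maximal subgroups forces $X$ to be a $p$-group. It follows at once that $G'$ is a $p$-group, and then easily that $G$ has prime degree. Thus both stages are replaced by one argument, which does not distinguish soluble from insoluble groups. Beyond basic group theory, the only result used without proof is Huppert's classical criterion \cite{Hu} (see also \cite[9.4.4]{Ro}): \emph{a finite group in which every maximal subgroup has prime index is supersoluble.}

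As a possible way of freeing Corollary \ref{maincor} from the classification, it was asked in \cite{Lu} whether $\Delta(G)$ determines $\Delta(G/\frat(G))$. Our proof bypasses this question and does not answer it. The description given in \cite{Lu} of the Frattini-free groups satisfying the hypothesis of Theorem \ref{main} relies on the classification only through that theorem, so it too becomes independent of it.

\section{Preliminary results}

The facts in this section are known, and we include their proofs for completeness. The M\"obius function $\mu_G$ is the integer-valued function on the subgroups of $G$ determined by
\begin{equation}\label{mu}
\sum_{H\leq K\leq G}\mu_G(K)=
\begin{cases}1&\text{if $H=G$,}\\ 0&\text{if $H<G$.}\end{cases}
\end{equation}
It takes equal values on conjugate subgroups. The first lemma comes from Hall \cite{Ha}.

\begin{lemma}\label{hall}
If $\frat(G)=1$ and $\mathcal M(G)\cong\mathcal M(C_p^n)$ for a prime $p$, then $\mu_G(1)=(-1)^np^{\binom n2}$.
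\end{lemma}

\begin{proof}
The function $\mu_G$ vanishes outside $\mathcal M(G)$. Indeed, let $H\notin\mathcal M(G)$ and let $\tilde H$ be the least maximal-intersection containing $H$, so that $H<\tilde H<G$. By induction on $|G:H|$,
\[
-\mu_G(H)=\sum_{K>H}\mu_G(K)=\sum_{K\geq\tilde H}\mu_G(K)=0.
\]
So the recursion \eqref{mu} can be carried out inside $\mathcal M(G)$. The same holds for $X=C_p^n$, and hence $\mu_G(1)=\mu_X(1)$. Counting the generating $k$-tuples of $X$, first by \eqref{mu} and then as $k\times n$ matrices of rank $n$, we get
\[
\sum_{Y\leq X}\mu_X(Y)|Y|^k=\prod_{i=0}^{n-1}(p^k-p^i)\qquad\text{for all $k\geq1$.}
\]
Both sides are polynomials in $p^k$, and their constant terms give the result.
\end{proof}

For the next lemma, compare \cite{KT} and \cite[Theorem 4.5]{HIO}. The proof is an orbit count of a standard kind.

\begin{lemma}\label{divides}
If $H$ and $T$ are subgroups of $G$ with $H\trianglelefteq T\leq HG'$, then $|T:H|$ divides $\mu_G(H)$. In particular, $|G'|$ divides $\mu_G(1)$.
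\end{lemma}

\begin{proof}
We use induction on $|G:H|$, and may suppose that $H<T$. No $t\in T$ satisfies $\langle H,t\rangle=G$, for otherwise $H$ would be normal in $G$ with cyclic quotient, giving $T\leq HG'=H$. Hence, by \eqref{mu},
\[
0=\sum_{tH\in T/H}\ \sum_{K\geq\langle H,t\rangle}\mu_G(K)
=\mu_G(H)+\sum_{K>H}\mu_G(K)\,|K\cap T:H|.
\]
Split the last sum into orbits under conjugation by $T$. Given $K>H$, put $U=N_T(K)$. Then $K\trianglelefteq KU\leq KG'$, so by induction $\mu_G(K)$ is divisible by $|KU:K|=|U:K\cap T|$. The orbit of $K$ contributes
\[
|T:U|\cdot\mu_G(K)\cdot|K\cap T:H|,
\]
which is therefore a multiple of $|T:H|$. Thus $|T:H|$ divides $\mu_G(H)$. For the last assertion, take $H=1$ and $T=G'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\mathcal L(X)$ for the lattice of all subgroups of $X$. In the next two lemmas we assume that
\begin{itemize}
\item $G$ has a core-free maximal subgroup $M\neq1$;
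\item $X$ is a direct product of groups of prime order, and $\phi\colon\mathcal M(G)\to\mathcal L(X)$ is a lattice isomorphism.
\end{itemize}
Then $\frat(G)=1$, and $N_G(M)=M$ because $M$ is not normal. Note that $\phi$ preserves intersections and matches the maximal subgroups of $G$ with those of $X$.

\begin{lemma}\label{oneprime}
$X$ is a $p$-group for some prime $p$.
\end{lemma}

\begin{proof}
Label each maximal subgroup $L$ of $G$ with the prime $\pi(L)=|X:\phi(L)|$. The labels have two properties.

\smallskip
(a) \emph{If $L,L_1,\dots,L_r$ are maximal subgroups and $L_1\cap\dots\cap L_r\leq L$, then $\pi(L)=\pi(L_i)$ for some $i$.} This is because $\pi(L)$ divides $|X:\bigcap_i\phi(L_i)|$, which divides $\prod_i\pi(L_i)$.

\smallskip
(b) \emph{Conjugation in $G$ preserves the relation of having the same label.} Indeed, for distinct maximal subgroups $L_1$ and $L_2$ we have $X/\phi(L_1\cap L_2)\cong C_{\pi(L_1)}\times C_{\pi(L_2)}$. So $\pi(L_1)=\pi(L_2)$ if and only if $L_1\cap L_2$ lies in a third maximal subgroup of $G$, and this condition is invariant under conjugation.

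\smallskip
Put $p=\pi(M)$, and let $M=M_1,M_2,\dots,M_k$ be the distinct conjugates of $M$. An element of $M_2\cap\dots\cap M_k$ permutes these $k$ subgroups by conjugation and fixes the last $k-1$ of them, so it also fixes the first. Thus
\[
M_2\cap\dots\cap M_k\leq N_G(M)=M,
\]
and (a) gives $g\notin M$ with $\pi(M^g)=p$. By (b), any $x\in G$ with $\pi(M^x)=p$ stabilizes the set of maximal subgroups with label $p$. This set is therefore invariant under $\langle M,g\rangle=G$, and so contains every $M_i$. As $M_1\cap\dots\cap M_k=1$, a second application of (a) shows that all maximal subgroups of $G$ have label $p$. Hence all maximal subgroups of the abelian group $X$ have index $p$, as required.
\end{proof}

\begin{lemma}\label{prime}
The index $|G:M|$ is prime, and is equal to $|G'|$.
\end{lemma}

\begin{proof}
By Lemma \ref{oneprime} we have $X\cong C_p^n$ for some $n$, so Lemmas \ref{hall} and \ref{divides} show that
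\begin{equation}\label{key}
|G'|\ \text{ divides }\ p^{\binom n2}.
\end{equation}
Since $M$ is not normal, $M\cap G'$ is a proper subgroup of the $p$-group $G'$, so it is normalized by some element of $G'\setminus M$. It is also normalized by $M$. Hence it is normal in $G$, and therefore trivial. Consequently $M$ is abelian and, as $G=MG'$, we have $|G:M|=|G'|$.

Take $g\notin M$. The subgroup $M\cap M^g$ is centralized by $\langle M,M^g\rangle=G$, so it is trivial too. Thus $X$ has two subgroups of index $p$ with trivial intersection. This forces $n\leq2$, and \eqref{key} gives $|G:M|=|G'|=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $X$ by $X/\frat(X)$ does not change the isomorphism type of $\mathcal M(X)$. So we may take $X$ to be a direct product of groups of prime order, in which case $\mathcal M(X)=\mathcal L(X)$. Fix an isomorphism $\phi\colon\mathcal M(G)\to\mathcal L(X)$.

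Let $M$ be any maximal subgroup of $G$. Its core $N=\bigcap_{g\in G}M^g$ belongs to $\mathcal M(G)$, and restricting $\phi$ to the subgroups containing $N$ gives
\[
\mathcal M(G/N)\cong\mathcal L(X/\phi(N)).
\]
If $M\neq N$, then Lemma \ref{prime}, applied to $G/N$, $M/N$ and $X/\phi(N)$, shows that $|G:M|$ is prime. If $M=N$, then $M$ is both maximal and normal, so again its index is prime. By Huppert's criterion, $G$ is supersoluble.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
It is enough to recover $\mathcal M(G)$ from $\Delta(G)$, which we do as in \cite{Lu}. For $H<G$, let $\mathcal N(H)$ be the set of neighbours of $H$, and let $\tilde H$ be the least maximal-intersection containing $H$. A vertex lies outside $\mathcal N(H)$ exactly when it is contained in a maximal subgroup that contains $H$. Hence $\mathcal N(H)\subseteq\mathcal N(K)$ if and only if every maximal subgroup containing $K$ contains $H$, that is, if and only if $\tilde H\leq\tilde K$. So the sets $\mathcal N(H)$, ordered by inclusion, form a poset isomorphic to $\mathcal M(G)\setminus\{G\}$, and it remains only to adjoin a greatest element.
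\end{proof}

We end with two comments. First, Huppert's criterion is needed only to deal with the Frattini subgroup. By Lemma \ref{prime}, each of the quotients $G/N$ above has derived subgroup of order $1$ or a prime, so it is supersoluble. The same is then true of $G/\frat(G)$, which embeds in their direct product. Second, it matters that the lattices arising from nilpotent groups are products of subspace lattices over \emph{prime} fields. The five maximal subgroups of $\mathrm{Alt}(4)$ intersect trivially in pairs, so $\mathcal M(\mathrm{Alt}(4))$ is isomorphic to the lattice of subspaces of $\mathbb F_4^2$, yet $\mathrm{Alt}(4)$ is not supersoluble.

\end{document}
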